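\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\title{Wild free spheres of codimension one in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]

\def \phi {\varphi}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
An $(n-1)$-sphere in ${\mathbb S}^n$ is free if it can be mapped into each complementary domain by maps arbitrarily close to the inclusion. The free surface problem asks whether such a sphere must be locally flat. We show that the answer is negative for every $n \geq 5$. Our examples bound an $n$-cell and are locally flat outside a simple closed curve, and the approximating maps can be taken to be locally flat immersions.
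\end{abstract}

\maketitle

\section{Introduction}

Bing \cite{Bi} proved that a 2-sphere in ${\mathbb S}^3$ is tame if its inclusion can be approximated by embeddings into each complementary domain. The {\it free surface problem} asks whether approximation by maps is enough (see \cite{BC}). Hempel \cite{He} showed that it is enough when the maps fit together into a homotopy. The same question arises for $(n-1)$-spheres in ${\mathbb S}^n$ (see \cite{BL} and the survey \cite{Da2}). For $n \geq 5$ such a sphere is flat if its complement is locally simply connected at each point of the sphere \cite{Da1}, and Bryant and Lacher \cite{BL} obtained flatness from hypotheses stronger than freeness. As far as we know, the problem itself has remained open for every $n \geq 3$. This paper solves it for $n \geq 5$.

Suppose $\Sigma$ is a closed connected $(n-1)$-manifold embedded in a connected $n$-manifold $M$ and separating it. We say that $\Sigma$ is {\it free} if, for each component $U$ of $M \setminus \Sigma$, the inclusion $\Sigma \subset M$ is a uniform limit of maps $\Sigma \to U$.

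\begin{theorem}
For every $n \geq 5$ there is an $n$-cell in ${\mathbb S}^n$, with boundary $\Sigma$ and complement $U$, such that: \\
{\rm (i)} $\Sigma$ is free, and the approximating maps can be chosen to be locally flat immersions, \\
{\rm (ii)} $\Sigma$ is locally flat outside a simple closed curve, \\
{\rm (iii)} $U$ fails to be locally simply connected at some point of $\Sigma$. In particular, $\Sigma$ is not locally flat.
\end{theorem}

\begin{corollary}
Suppose $M$ is a connected $n$-manifold without boundary, $n \geq 5$, and $F$ is a closed connected locally flat $(n-1)$-submanifold which separates $M$. Then the inclusion $F \subset M$ is a uniform limit of embeddings whose images are free and not locally flat.
\end{corollary}

The limiting scheme of the proof resembles one in Yagasaki's work on homeomorphism groups of noncompact 2-manifolds \cite[\S 4]{Ya}, from which we take the device of keeping each modification stationary on a compact set. One exhausts a noncompact manifold by compact submanifolds $M_j$, uses local sections of the restriction map from homeomorphisms to embeddings to make the $j$-th modification stationary on $M_j$, and composes infinitely many modifications whose sizes tend to zero. We apply this scheme to a wild $n$-cell supplied by the double suspension theorem (Section 4).

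The new ingredient is the single modification (Section 3). It creates an immersed sphere near the boundary of the cell, while certain small loops remain essential. It rests on the observation, familiar from capped gropes \cite[Chapter 2]{FQ}, that a commutator can be killed by killing either one of its entries. Different sheets of an immersion are allowed to make different choices.

Our argument does not settle the case $n = 4$ or the original case $n = 3$.

\section{Preliminaries}

All spaces are metrizable, all maps are continuous, and $n \geq 5$. We identify ${\mathbb S}^1$ with ${\mathbb R}/{\mathbb Z}$. Homology has integer coefficients, and $[u,v] = u^{-1}v^{-1}uv$. A {\it locally flat immersion} is a map which is a locally flat embedding near each point of its domain. An open set $U$ is {\it locally simply connected at} a frontier point $p$ if, for each neighborhood $\Omega$ of $p$, all loops in $U$ sufficiently near $p$ are null-homotopic in $U \cap \Omega$. A 2-handle ${\mathbb D}^2 \times {\mathbb D}^{n-2}$ has {\it attaching region} $\partial {\mathbb D}^2 \times {\mathbb D}^{n-2}$, {\it core} ${\mathbb D}^2 \times 0$ and {\it cocore} $0 \times {\mathbb D}^{n-2}$. The boundary of the cocore is the {\it belt sphere}.

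A map $q : Y \to X$ to a metric space is an {\it $\varepsilon$-equivalence} if there are a map $p : X \to Y$, a homotopy $qp \simeq id_X$ whose tracks have diameter $< \varepsilon$, and a homotopy $pq \simeq id_Y$ whose tracks have $q$-images of diameter $< \varepsilon$.

We will use the following known results.

\begin{fact}
(1) (\cite{Hi}) The group $A = \langle a_i \ (i \in {\mathbb Z}/4) \mid a_i = [a_i, a_{i-1}] \rangle$ is infinite. \\
(2) (\cite{Ke}) A PL homology sphere of dimension $\geq 4$ bounds a compact contractible PL manifold. \\
(3) (\cite{Ze}) A proper PL ball pair of codimension $\geq 3$ is unknotted. Hence, if $D_0$, $D_1$ are proper PL 2-disks with the same boundary in a PL $n$-ball $\Delta$, then coning gives a PL homeomorphism $\theta$ of $\Delta$ with $\theta|_{\partial \Delta} = id$ and $\theta(D_1) = D_0$.
\end{fact}

\begin{fact}
(1) (Cannon--Edwards, \cite{Ca}) The double suspension of a homology $(n-2)$-sphere is homeomorphic to ${\mathbb S}^n$. \\
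(2) (\cite{CF}) Suppose $X$ is a closed $n$-manifold. For each $\varepsilon > 0$ there is a $\delta > 0$ such that every $\delta$-equivalence from a closed $n$-manifold to $X$ is $\varepsilon$-close to a homeomorphism. \\
(3) (\cite[Theorem 5.1]{EK}) Suppose $X$ is a closed manifold and $O$ is an open neighborhood of a compact set $M \subset X$. For each $\varepsilon > 0$, every embedding $O \to X$ sufficiently close to the inclusion agrees on $M$ with a homeomorphism of $X$ which is $\varepsilon$-close to $id_X$. \\
(4) (\cite{Br}) The boundary of a manifold is collared, and a locally flat $(n-1)$-sphere in ${\mathbb S}^n$ bounds a ball on each side.
\end{fact}

To recognize $\varepsilon$-equivalences we use the usual lifting argument for cell-like maps (cf.\,\cite{La}) in the following form.

\begin{lemma}
Suppose $q_K : Y_K \to X$ is a sequence of surjective maps between compact polyhedra of dimension $\leq n$ with the following property: \\
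$(\ast)$ For each $\varepsilon > 0$ there is a $\delta > 0$ such that, for all large $K$, the preimage of any set of diameter $< \delta$ is null-homotopic in the preimage of a set of diameter $< \varepsilon$. \\
Then, for each $\varepsilon > 0$, $q_K$ is an $\varepsilon$-equivalence for all large $K$.
\end{lemma}

\begin{proof}
Choose $\delta_0 < \cdots < \delta_{n+1} = \varepsilon$ so that $(\ast)$ holds with $(\delta_i, 3\delta_{i-1})$ in place of $(\varepsilon, \delta)$, and let $K$ be large. Suppose $\Lambda$ is a finite convex cell complex of dimension $\leq n+1$, $\Lambda_0$ is a subcomplex containing all vertices, and $u : \Lambda_0 \to Y_K$ satisfies $\diam q_K u(\sigma \cap \Lambda_0) < \delta_0$ for each cell $\sigma$. Then $u$ extends over $\Lambda$ with $\diam q_K u(\sigma) < \delta_{\dim \sigma}$. Indeed, once this is achieved below dimension $i$, the boundary of each $i$-cell has image of diameter $< 3\delta_{i-1}$ in $X$, and $(\ast)$ applies.

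Apply this first, with a smaller $\varepsilon$, to a fine triangulation of $X$ and to lifts of its vertices. We obtain $p : X \to Y_K$ with $q_Kp$ so close to $id_X$ that the two maps are $\delta_0/2$-close and $\varepsilon$-homotopic. Next apply it to $Y_K \times [0,1]$, with $Y_K$ finely triangulated, and to the maps $id$ and $pq_K$ on the two ends. This gives the second homotopy.
\end{proof}

We now fix some notation for the rest of the paper. Let $T$ be an orientable PL $(n-1)$-dimensional handlebody with one 0-handle, four 1-handles and four 2-handles which realizes the presentation in Fact 2.1.(1). Then $T$ is acyclic, $\pi_1(T) = A$, and $H = \partial T$ is a homology $(n-2)$-sphere. Choose a PL $(n-2)$-ball $E \subset H$ and set $H_0 = H \setminus \Int E$. The dual handles of $T$ have index $\geq n-3 \geq 2$, so $\pi_1(H_0) = \pi_1(H) \to A$ is onto.

Take two copies $T_-$, $T_+$ of $T$ and form
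\[ W = T_- \cup (E \times [0,1]) \cup T_+, \]
where $E \times 0$ is glued to $E \subset T_-$ and $E \times 1$ to $E \subset T_+$. This is an acyclic PL $(n-1)$-manifold with $\partial W = \partial (H_0 \times [0,1])$ and $\pi_1(W) = A_+ \ast A_-$, where $A_\pm = \pi_1(T_\pm)$. We write $a_i$ for the generators of $A_+$ and $b_i$ for those of $A_-$. The {\it fold map} $W \to T$ is the identity on $T_\pm$ and the projection to $E$ on $E \times [0,1]$. On $\partial W$ it is the projection to $H_0$.

Finally, let $G$ be the union of $E \times [0,1]$ and the cone on $H \times 0$. Thus $G$ is contractible, and $G \cup (H_0 \times [0,1])$ is a cone on $H$. The two parts of this cone meet in the acyclic set
\[ \partial_0 W = (H_0 \times 0) \cup (\partial E \times [0,1]) \subset \partial W. \]

\section{Controlled immersed walls}

In this section we construct the manifold that will be substituted for ${\mathbb S}^1 \times H_0 \times [0,1]$. Suppose $K \geq 3$ is an integer, and let $C = {\mathbb R}/(K+1){\mathbb Z}$, a circle of length $K+1$.

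\begin{theorem}
There are a compact PL $n$-manifold $N$, which coincides with $C \times W$ near $\partial N = C \times \partial W$, and a map $\xi : N \to C$, equal to the projection on $\partial N$, with the following properties. \\
{\rm (i)} There is a locally flat immersion $f : C \times E \to N$ such that $f(x,y) = (x,(y,1/2))$ for $y$ near $\partial E$, and $\xi f(x,y)$ is within distance $2$ of $x$ for all $(x,y)$. \\
{\rm (ii)} The projection $(0,K] \times \partial W \to H_0 \subset T$ extends to a map $\phi : \xi^{-1}((0,K]) \to T$. \\
{\rm (iii)} Let $\hat N = N \cup (C \times G)$, glued along $C \times \partial_0 W$, and extend $\xi$ by the projection to $\hat\xi : \hat N \to C$. If $k$, $l$ are integers with $0 < l-k \leq K$, then $\hat\xi^{-1}([k,l])$ is null-homotopic in $\hat\xi^{-1}([k-1,l+1])$.
\end{theorem}

Before the proof we indicate why these conditions are hard to combine. For $N = C \times W$ with the projection, (i) and (ii) hold but (iii) fails, because attaching $G$ kills only $A_-$. We therefore need, over every short arc of $C$, relations which put $A_+$ in the normal closure of $A_-$. By (ii) they must not kill $A_+$ itself. The disks representing such relations cross the wall $C \times E \times \{1/2\}$, and they tend to destroy (i). We will use the following relations.

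\begin{lemma}
Define elements $r_{k,i} \in A_+ \ast A_-$ $(1 \leq k \leq K, \ i \in {\mathbb Z}/4)$ by
\[ r_{K,i} = [a_i, b_{i-1}]^{-1} a_i, \qquad r_{k,i} = [r_{k+1,i}, r_{k+1,i-1}]. \]
{\rm (1)} The element $r_{K,i}$ lies in the normal closure of $A_+$ and is killed by the fold map. \\
{\rm (2)} The projection $A_+ \ast A_- \to A_+$ sends every $r_{k,i}$ to $a_i$.
\end{lemma}

\begin{proof}
The fold map sends $r_{K,i}$ to $[a_i,a_{i-1}]^{-1}a_i = 1$. Setting all $a_i = 1$ also kills it. Setting all $b_i = 1$ turns it into $a_i$, and (2) follows by descending induction from $[a_i,a_{i-1}] = a_i$.
\end{proof}

We first define the manifold $N$. Let $T' \subset \Int T_+$ be the complement of an open boundary collar, and let $I$ be a closed interval in $(K,K+1)$. Then $I \times T'$ is acyclic, so its boundary is a homology sphere. By Fact 2.1.(2) we can replace $I \times T' \subset C \times W$ by a contractible PL manifold with the same boundary. The result is $N$.

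Let $\tilde N$ be the infinite cyclic cover of $N$ obtained from ${\mathbb R} \times W$ by the corresponding periodic replacements. For integers $k < l$ let $P_{k,l}$ be the part of $\tilde N$ between $k \times W$ and $l \times W$. Each $P_{k,l}$ is acyclic, by excision. Since $I \times T'$ has a 2-dimensional spine and $n \geq 5$, van Kampen's theorem gives
\[ \pi_1(P_{k,l}) =
\begin{cases}
(A_+ \ast A_-)/\langle\!\langle A_+ \rangle\!\rangle & \text{if $[k,l]$ contains a translate of $I$ by $(K+1){\mathbb Z}$,} \\
A_+ \ast A_- & \text{otherwise.}
\end{cases} \]
Put $P = P_{0,K+1}$, and let $e : [0,K+1] \times E \to P$ be the embedding $e(x,y) = (x,(y,1/2))$.

The next lemma constructs the sublevel sets of $\xi$ together with the immersion.

\begin{lemma}
For $k = K, K-1, \dots, 1$ there are a disjoint union $Q_k$ of PL $2$-handles in $\Int P$ and a locally flat immersion $f_k : [0,K+1] \times E \to P$ which satisfy the following conditions, where $V_k = P_{0,k} \cup Q_k$. \\
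{\rm (1)} $Q_k \subset P_{k,K+1}$, and $Q_k$ meets $k \times W$ exactly in the attaching regions. It consists of $2^{k-1}$ handles of each type $i \in {\mathbb Z}/4$, and the attaching circle of a handle of type $i$ represents the conjugacy class of $r_{k,i}$. \\
{\rm (2)} $f_k = e$ on $[0,k] \times E$ and near the boundary of its domain. It maps $(k,K+1] \times E$ off $P_{0,k}$, and it maps $[k+1,K+1] \times E$ off $Q_k$. \\
If $k < K$, then in addition: \\
{\rm (3)} $V_k$ lies in the interior of $V_{k+1}$ relative to $P$, and $f_k(w) = f_{k+1}(w)$ unless both points lie in $V_{k+1}$. \\
{\rm (4)} The core of each handle of $Q_k$ represents $0$ in $H_2(V_{k+1}, P_{0,k+1})$. \\
{\rm (5)} The belt sphere of each handle of $Q_{k+1}$ is null-homotopic in $V_{k+1} \setminus V_k$.
\end{lemma}

\begin{proof}
Choose disjoint PL circles in $K \times \Int W$, with $2^{K-1}$ of them representing each $r_{K,i}$. By Lemma 3.1.(1) they are null-homotopic in $P_{K,K+1}$. By general position they bound disjoint proper PL disks there. Let $Q_K$ be a small regular neighborhood of these disks, and let $f_K = e$.

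Suppose $Q_{k+1}$ and $f_{k+1}$ have been constructed. Divide the handles of $Q_{k+1}$ into ordered pairs, with $2^{k-1}$ pairs of type $(i,i-1)$ for each $i$. From each pair $(\eta_0,\eta_1)$ of type $(i,i-1)$ we will make one handle of type $i$.

{\it The ball $\Delta$.} Write the attaching region of $\eta_s$ as $(k+1) \times O_s$, where $O_s \subset \Int W$. Join $O_0$ to $O_1$ by a thin 1-handle $\beta$ in $\Int W$. The fundamental group of $O = O_0 \cup \beta \cup O_1$ is free on the two attaching circles $u_0$, $u_1$. We choose the homotopy class of $\beta$ so that $(u_0,u_1)$ maps to $(r_{k+1,i}, r_{k+1,i-1})$, up to simultaneous conjugation in $\pi_1(W)$. Since $\dim W \geq 4$, we can arrange that the sets $O$ belonging to different pairs are disjoint. We can also arrange that some cross section of $\beta$ misses $E \times \{1/2\}$. This cross section cuts $\beta$ into halves $\beta_0$, $\beta_1$, with $\beta_s$ adjacent to $O_s$. Set
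\[ \Delta_s = \eta_s \cup ([k,k+1] \times O_s) \cup ([k,k+\tfrac12] \times \beta_s), \qquad \Delta = \Delta_0 \cup \Delta_1. \]
Then $\Delta$ is a PL $n$-ball in $V_{k+1}$, and $\Delta \cap P_{0,k} = k \times O \subset \partial \Delta$. Balls belonging to different pairs are disjoint. By (2) for $f_{k+1}$ and the choice of the cross section,
\begin{equation}
\text{the image of $f_{k+1}$ misses $\Delta_0 \cap \Delta_1$.} \tag{$\ast\ast$}
\end{equation}

{\it The new handle.} Choose a PL circle in $k \times \Int O$ which represents $[u_0,u_1]$. It is null-homotopic in $\Delta \setminus \eta_1$, because $u_0$ is. It is also null-homotopic in $\Delta \setminus \eta_0$, because $u_1$ is. By general position it bounds proper PL disks $D_0$, $D_1$ in $\Delta$ with
\[ D_0 \cap \eta_1 = \emptyset, \qquad D_1 \cap \eta_0 = \emptyset. \]
By Fact 2.1.(3) there is a PL homeomorphism $\theta$ of $P$, equal to the identity outside $\Int \Delta$, with $\theta(D_1) = D_0$. Thus $D_0$ misses both $\theta(\eta_0)$ and $\eta_1$. The new handle is a regular neighborhood of $D_0$ in $\Delta$, so small that it misses $\theta(\eta_0) \cup \eta_1$ and meets $\partial \Delta$ only in $k \times \Int O$.

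This defines $Q_k$ and gives (1) and the first part of (3). The group $H_2(V_{k+1},P_{0,k+1})$ is free on the handles of $Q_{k+1}$. The disks $D_0$ and $D_1$ represent the same class in it, and each handle is missed by at least one of them. This proves (4). The belt spheres of $\eta_0$ and $\eta_1$ lie in $\partial \Delta$, so they are fixed by $\theta$. Hence they are null-homotopic in $\theta(\eta_0)$ and $\eta_1$ respectively. Both of these sets lie in $V_{k+1} \setminus V_k$, which proves (5).

{\it The new immersion.} For each pair set $f_k = \theta f_{k+1}$ on $f_{k+1}^{-1}(\Delta_0)$. Set $f_k = f_{k+1}$ at all remaining points, in particular on $f_{k+1}^{-1}(\Delta_1)$. By $(\ast\ast)$ these two preimages are disjoint closed sets. Hence, near each point of its domain, $f_k$ agrees with $f_{k+1}$ or with $\theta f_{k+1}$. So $f_k$ is a locally flat immersion, and the second part of (3) holds.

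Since $\theta$ is the identity on $P_{0,k}$ and near $\partial P$, only the last assertion of (2) remains. Let $w \in [k+1,K+1] \times E$. If $f_{k+1}(w)$ lies in none of the balls $\Delta$, then $f_k(w) = f_{k+1}(w) \notin Q_k$. If it lies in $\Delta$, then it lies in $\Delta \cap P_{k+1,K+1} = \eta_0 \cup \eta_1$. In that case $f_k(w) \in \theta(\eta_0) \cup \eta_1$, which misses $Q_k$.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Put $Q_0 = \emptyset$, and define $Q_k \subset \tilde N$ for all $k \in {\mathbb Z}$ by periodicity. Let $\tilde V_k = Q_k \cup \bigcup_{j<k} P_{j,k}$. Each $\tilde V_k$ lies in the interior of $\tilde V_{k+1}$ relative to $\tilde N$. By the Tietze theorem there is a map $\tilde\xi : \tilde N \to {\mathbb R}$ which commutes with the covering translations, equals the projection on $\partial \tilde N$, and is such that
\[ \tilde\xi^{-1}((-\infty,k]) = \tilde V_k, \qquad \tilde\xi^{-1}(k) = \text{the frontier of } \tilde V_k \qquad (k \in {\mathbb Z}). \]
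It induces the map $\xi : N \to C$.

(i) Let $f$ be induced by $f_1$. For $1 \leq l \leq K$, Lemma 3.2.(3) gives $f_1^{-1}(V_l) = f_l^{-1}(V_l)$. Hence, by Lemma 3.2.(2),
\[ x \leq l \ \Longrightarrow \ \tilde\xi f_1(x,y) \leq l \ \Longrightarrow \ x \leq l+1. \]
These implications also hold for all other integers $l$, since $f_1$ maps into $P$ and only $0 \times E$ is mapped to $0 \times W$. It follows that $|\tilde\xi f_1(x,y) - x| \leq 2$.

(ii) We have $\xi^{-1}((0,K]) = ((0,K] \times W) \cup Q_K$. On the first part let $\phi$ be the projection to $W$ followed by the fold map. By Lemma 3.1.(1) it extends over the handles of $Q_K$.

(iii) We work in $\tilde N \cup ({\mathbb R} \times G)$. For integers $k < l$ set
\[ \hat P_{k,l} = P_{k,l} \cup ([k,l] \times G), \quad L_{k,l} = \hat P_{k,l} \cup Q_l, \quad S_{k,l} = \tilde\xi^{-1}([k,l]) \cup ([k,l] \times G). \]
It suffices to show that $S_{k,l}$ is null-homotopic in $S_{k-1,l+1}$. Note that $L_{k,l} = S_{k,l} \cup Q_k$, and that each handle of $Q_k$ meets $S_{k,l}$ in ${\mathbb D}^2 \times \partial {\mathbb D}^{n-2}$.

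First we show that the inclusion $L_{k,l} \subset L_{k,l+1}$ is null-homotopic. The group $\pi_1(L_{k,l})$ is a quotient of $A_+ \ast A_-$. The factor $A_-$ dies in it, because $G$ is contractible and $\pi_1(H_0 \times 0) \to A_-$ is onto. If $l \not\equiv 0 \pmod{K+1}$, then the handles of $Q_l$ kill $A_+$ by Lemma 3.1.(2). If $l \equiv 0$, then $A_+$ already dies in $P_{l-1,l}$. Thus every $L_{k,l}$ is simply connected.

Since $\hat P_{k,l}$ is acyclic, the reduced homology of $L_{k,l}$ is concentrated in degree 2 and is free on the handles of $Q_l$. So $L_{k,l}$ has the homotopy type of a (possibly trivial) wedge of 2-spheres. By Lemma 3.2.(4) the map $H_2(L_{k,l}) \to H_2(L_{k,l+1})$ is zero; when $l \equiv 0$ or $l \equiv K$, one of the two groups vanishes. By the Hurewicz theorem the inclusion is null-homotopic.

Next, the belt spheres of $Q_k$ are null-homotopic in $S_{k-1,k}$. This is Lemma 3.2.(5) when $k \not\equiv 0, 1$. When $k \equiv 1$ they bound the cocores, since $Q_{k-1} = \emptyset$, and when $k \equiv 0$ there are none. Consequently the inclusion $S_{k,l+1} \subset S_{k-1,l+1}$ extends to a map $L_{k,l+1} \to S_{k-1,l+1}$. The inclusion $S_{k,l} \subset S_{k-1,l+1}$ now factors as
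\[ S_{k,l} \subset L_{k,l} \subset L_{k,l+1} \longrightarrow S_{k-1,l+1}, \]
so it is null-homotopic.
\end{proof}

\section{The construction of wild free spheres}

It remains to deduce Theorem 1.1 and Corollary 1.1. Let $cH = H \times [0,1]/H \times 0$, and set
\[ X_0 = ({\mathbb D}^2 \times H) \cup ({\mathbb S}^1 \times cH), \qquad B = ({\mathbb D}^2 \times E) \cup ({\mathbb S}^1 \times cE). \]
These are the double suspensions of $H$ and $E$. By Fact 2.2.(1) we may identify $X_0$ with ${\mathbb S}^n$. The set $B$ is an $n$-ball, and $\partial B$ contains the circle $Z$ of cone points. Let $R_\tau = {\mathbb S}^1 \times (H \times [0,\tau]/H \times 0)$. These sets form a neighborhood base of $Z$, and the diameters of the fibers of $R_\tau \to {\mathbb S}^1$ tend uniformly to $0$ with $\tau$.

By rescaling we identify $C$ with ${\mathbb S}^1$ and $[0,1]$ with $[\tau/2,\tau]$. A {\it replacement at scale $\tau$} removes ${\mathbb S}^1 \times H_0 \times [\tau/2,\tau]$ and inserts the manifold $N$ of Theorem 3.1, for some $K \geq 3$. Thus it replaces $R_\tau$ by $\hat N$. It leaves $B$ and $R_{\tau/2}$ intact, so it can be repeated at a smaller scale.

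We call a space $X$ obtained from $X_0$ by finitely many successive replacements a {\it model}. A model is a compact polyhedron and a closed topological $n$-manifold, since it is a PL manifold outside $Z$ and coincides with $X_0$ near $Z$. It contains $B$, and $\partial B \setminus Z$ is locally flat in it.

Let $J = (1/4,3/4) \subset {\mathbb S}^1$. Each model carries two maps
\[ \xi_X : X \setminus ({\mathbb D}^2 \times H) \to {\mathbb S}^1, \qquad \phi_X : \xi_X^{-1}(J) \setminus B \to T. \]
Outside the inserted manifolds they are the projections to ${\mathbb S}^1$ and to $H_0 \subset T$. On the inserted manifolds they are the maps $\xi$ and $\phi$ of Theorem 3.1. The latter is defined over $J$ because $K/(K+1) \geq 3/4$.

\begin{lemma}
Suppose $X$ is a model with a fixed metric, $\Omega' \subset \xi_X^{-1}(J)$ is compact, and $\varepsilon > 0$. For every sufficiently small $\tau > 0$ there are a model $Y$, obtained from $X$ by a replacement at scale $\tau$, a homeomorphism $h : Y \to X$ and a locally flat immersion $u : \partial B \to Y$ such that: \\
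{\rm (1)} $h = id$ on $X \setminus \Int R_{3\tau}$, \\
{\rm (2)} $u = id$ on $\partial B \setminus R_\tau$, and the image of $u$ misses $\Int B \cup Z$, \\
{\rm (3)} $h|_B$ and $hu$ are $\varepsilon$-close to the inclusions of $B$ and $\partial B$ in $X$, \\
{\rm (4)} $h^{-1}(\Omega') \subset \xi_Y^{-1}(J)$.
\end{lemma}

\begin{proof}
Take $\tau$ so small that $R_{3\tau}$ is intact in $X$ and the fibers of $R_{2\tau} \to {\mathbb S}^1$ have diameter $< \varepsilon/2$. Let $Y_K$ be the result of the replacement at scale $\tau$ with parameter $K$. Define $q_K : Y_K \to X$ as follows. It is the identity outside $R_{2\tau}$. On ${\mathbb S}^1 \times H \times [\tau,2\tau]$ it replaces the last coordinate $t$ by $2(t-\tau)$. On $\hat N$ it is the map $\hat\xi$ to ${\mathbb S}^1 = Z$. Then $q_K$ is onto, it is a homeomorphism over $X \setminus Z$, and $\xi_X q_K = \xi_{Y_K}$.

We verify condition $(\ast)$ of Lemma 2.1. The manifold $X$ has arbitrarily fine finite open covers by sets of two kinds: open balls missing $Z$, and the parts of sets $\Int R_t$ lying over short open arcs $J' \subset {\mathbb S}^1$. The preimage of a set of the first kind is contractible. The preimage of a set of the second kind deformation retracts to $\hat\xi^{-1}(J')$. By Theorem 3.1.(iii), for large $K$ this is null-homotopic in $\hat\xi^{-1}(J'')$, where $J''$ is the closed $2/(K+1)$-neighborhood of $J'$. Taking $\delta$ to be a Lebesgue number of such a cover, we obtain $(\ast)$.

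By Lemma 2.1 and Fact 2.2.(2), for large $K$ there are homeomorphisms $h_K : Y_K \to X$ whose distance from $q_K$ tends to $0$. On $X \setminus R_{2\tau}$ they converge uniformly to the inclusion. By Fact 2.2.(3) we may compose them with homeomorphisms of $X$ converging to $id_X$ so that (1) holds. We take $h = h_K$ with $K$ large.

The part of $\partial B$ in $R_{3\tau/4}$ is the product of ${\mathbb S}^1$ with a cone on $\partial E$. Identify this cone with $E$, fixing $\partial E$. On this part let $u$ be the immersion $f$ of Theorem 3.1.(i), and on the rest of $\partial B$ let $u$ be the inclusion. Along ${\mathbb S}^1 \times \partial E \times \{3\tau/4\}$ the two pieces meet as the faces of a standard corner. Hence $u$ is a locally flat immersion, and it satisfies (2).

The maps $q_K|_B$ and $q_Ku$ are the inclusions outside $R_{2\tau}$, and they send the remaining points into $R_{2\tau}$. The first preserves the ${\mathbb S}^1$-coordinate, and the second changes it by at most $2/(K+1)$. This gives (3) for large $K$. Finally, $\xi_X^{-1}(J)$ is an open neighborhood of $\Omega'$, so it contains $q_K(h_K^{-1}(\Omega'))$ for large $K$. This gives (4).
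\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Let $z \in Z$ be the point with coordinate $1/2$. Choose $c > 0$ such that the closed $2c$-neighborhood $\Omega$ of $z$ in $X_0 = {\mathbb S}^n$ lies in $\xi_{X_0}^{-1}(J)$. Choose a loop $\gamma$ in $H \setminus E$ which is essential in $T$. The embeddings $B \to {\mathbb S}^n$ form a $G_\delta$-set in the space of all maps, so they carry a compatible complete metric $\rho$. We may assume that $\rho$ dominates the uniform metric.

Starting with $X_0$ and $g_0 = id$, we apply Lemma 4.1 repeatedly. The $j$-th application gives a scale $\tau_j$, a model $X_j$, a homeomorphism $h_j : X_j \to X_{j-1}$ and an immersion $u_j : \partial B \to X_j$. Put
\[ g_j = g_{j-1}h_j : X_j \to {\mathbb S}^n, \qquad M_j = X_{j-1} \setminus \Int R_{3\tau_j}. \]
After the $j$-th step we also choose a loop $\gamma_j = \{1/2\} \times \gamma \times \{t_j\}$ in $X_j$, with $0 < t_j < \tau_j/2$. We take $\Omega' = g_{j-1}^{-1}(\Omega)$, and we choose $\varepsilon$, $\tau_j$ and $t_j$ small, in this order, so that: \\
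(a) $\rho(g_j|_B, g_{j-1}|_B) < 2^{-j}c$, \\
(b) $g_ju_j$ is $2^{-j}$-close to $g_{j-1}|_{\partial B}$, \\
(c) $g_j^{-1}(\Omega) \subset \xi_{X_j}^{-1}(J)$, \\
(d) $g_j(\gamma_j)$ lies within $2^{-j}$ of $g_j(z)$, \\
(e) for $j \geq 2$, $3\tau_j < \tau_{j-1}/2$ and $u_{j-1}(\partial B) \cup \gamma_{j-1} \subset \Int M_j$.

The compact manifolds $M_j$ form an increasing sequence whose interiors cover $B \setminus Z$. For $k \geq j$ we have $M_{j+1} \subset X_k$ and $g_k = g_j$ on $M_{j+1}$. By (a) the maps $g_j|_B$ converge uniformly to an embedding $g : B \to {\mathbb S}^n$ with $g(z) \in \Int \Omega$. Set $\Sigma = g(\partial B)$ and $U = {\mathbb S}^n \setminus g(B)$. The complementary domains of $\Sigma$ are $g(\Int B)$ and $U$. We prove (ii) first, since it is used in (i).

(ii) Each $g_k$ with $k \geq j$ is a homeomorphism which agrees with $g_j$ on $M_{j+1}$. Passing to the limit, we obtain
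\begin{equation}
g = g_j \ \text{ on } B \cap M_{j+1}, \qquad g(B \setminus \Int M_{j+1}) \cap g_j(\Int M_{j+1}) = \emptyset. \tag{$\dagger$}
\end{equation}
So in the open set $g_j(\Int M_{j+1})$ the cell $g(B)$ coincides with $g_j(B)$. It follows that $\Sigma$ is locally flat outside $g(Z)$.

(i) The images under $g$ of concentric spheres in $B$ approximate $\Sigma$ from the side of $g(\Int B)$. For the other side consider the locally flat immersions
\[ v_j = g_j u_j g^{-1} : \Sigma \to {\mathbb S}^n. \]
By (b) they converge uniformly to the inclusion. By (e), $(\dagger)$ and Lemma 4.1.(2), their images lie in $U \cup (\Sigma \setminus g(Z))$. By (ii) and Fact 2.2.(4), $\Sigma \setminus g(Z)$ is collared on both sides. Hence an arbitrarily small homeomorphism of ${\mathbb S}^n$, supported in this bicollar, pushes the compact set $v_j(\Sigma)$ into $U$.

(iii) By (e) and $(\dagger)$ the loops $g_j(\gamma_j)$ lie in $U$, and by (d) they converge to $g(z)$. Suppose that one of them is null-homotopic in $U \cap \Omega$. The image of the null-homotopy is a compact set missing $g(B)$, so it misses $g_k(B)$ for some $k \geq j$. We have $g_k^{-1}g_j(\gamma_j) = \gamma_j$. By (c), therefore, $\gamma_j$ is null-homotopic in $\xi_{X_k}^{-1}(J) \setminus B$. Applying $\phi_{X_k}$ we find that $\gamma$ is null-homotopic in $T$, contrary to its choice. Thus $U$ is not locally simply connected at $g(z)$.
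\end{proof}

\begin{proof}[Proof of Corollary 1.1]
We keep the notation of the preceding proof. Choose a small ball $O \subset \Int M_1$, centered at a point of $\Sigma$, which is round in a chart that flattens $\Sigma$. By Fact 2.2.(4), $D = {\mathbb S}^n \setminus \Int O$ is an $n$-ball and $\Sigma \cap D$ is an $(n-1)$-ball. The maps $v_j$ are the identity on $\Sigma \cap M_1$, and they send $\Sigma \cap D$ into $D$.

Choose in the same way an arbitrarily small ball $O' \subset M$ centered at a point of $F$. By coning we can identify $D$ with $O'$ so that $\Sigma \cap \partial D$ corresponds to $F \cap \partial O'$. Let $F' = (F \setminus O') \cup (\Sigma \cap D)$. This is the image of an embedding of $F$ which is the inclusion outside $O'$ and maps $F \cap O'$ into $O'$. It is locally flat outside $g(Z)$, and it is not locally flat at $g(z)$.

The closure of the side of $F'$ which contains $g(\Int B) \cap D$ is a manifold with boundary $F'$, so a collar gives approximations from that side. For the other side, extend the maps $v_j|_{\Sigma \cap D}$ by the identity and push their images off $F' \setminus g(Z)$ as before. Hence $F'$ is free.
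\end{proof}

\end{document}
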